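\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,latexsym,amsmath,amsfonts}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\def\Re{{\rm Re \,}}
\def\Im{{\rm Im \,}}
\def\bigO{{\cal O}}
\newcommand{\e}{\epsilon}
\newcommand{\lb}{\lambda}
\newcommand{\Pinf}{P^{(\infty)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Assumptions}[theorem]{Assumptions}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}{\rm \trivlist \item[\hskip \labelsep{\bf Proof. }]}%
{\hspace*{\fill}$\Box$\endtrivlist}

\begin{document}
\title{A short proof of the Painlev\'e II asymptotics at the leading edge
for the Korteweg-de Vries equation with small dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys and Grava showed that the Hastings-McLeod solution of Painlev\'e II
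describes the onset of oscillations for the Korteweg-de Vries equation with small
dispersion. We give a simpler proof of their expansion, with all its correction
terms and the same error. We pose a Riemann-Hilbert problem along a characteristic
of the Hopf equation. It involves no reflection coefficient and no $G$-function,
and the expansion comes from a residue at a single point. The proof applies to
analytic initial data of any sign and with any number of humps.
\end{abstract}

\section{Introduction and statement of result}

For small $\e>0$, the solution $u(x,t,\e)$ of the Korteweg-de Vries (KdV) equation
\begin{equation}\label{KdV}
u_t+6uu_x+\e^2u_{xxx}=0,\qquad u(x,0,\e)=u_0(x),
\end{equation}
stays close to the solution of the Hopf equation $u_t+6uu_x=0$ until the latter
breaks, at a time $t_c$. A zone of fast oscillations then opens \cite{LL,DVZ}. The
birth of this zone was analyzed in \cite{CG1} and its trailing edge in \cite{CG2}.
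At its leading edge $x^-(t)$ the oscillations are small. Grava and Klein \cite{GK1}
found, formally and numerically, that their envelope is the Hastings-McLeod solution
of the Painlev\'e II equation,
\begin{equation}\label{PII}
q''=sq+2q^3,\qquad q(s)\sim{\rm Ai}(s)\quad\mbox{as $s\to+\infty$}.
\end{equation}
This solution is positive and has no poles on the real line \cite{HM}.

\medskip

Claeys and Grava \cite{CG} proved this and computed the next order. To our
knowledge theirs is the only proof; see \cite{GK2} for a review and numerical tests.
It applies the steepest descent method \cite{DZ,DVZ} to the Riemann-Hilbert (RH)
problem of inverse scattering. It relies on Ramond's semiclassical analysis of the
reflection coefficient \cite{Ramond}, including the transition at the top of the
barrier. It then requires a $G$-function, Airy and Painlev\'e II parametrices
matched to second order, the second order solution of a small norm problem, and the
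differentiation of the resulting expansion in $x$. Our purpose is to show that most
of these steps can be dropped.

\subsection{Statement of result}

\begin{Assumptions}\label{assumptions}
The initial data $u_0\not\equiv0$ are real, and
\begin{itemize}
\item[(a)] $u_0$ extends analytically to
$\mathcal S=\{|\Im z|<\tan\theta_0|\Re z|\}\cup\{|\Im z|<\sigma\}$ for some
$0<\theta_0<\pi/2$ and $\sigma>0$,
\item[(b)] $u_0(z)=\bigO(|z|^{-3-d})$ as $z\to\infty$ in $\mathcal S$, for some $d>0$.
\end{itemize}
\end{Assumptions}
Let $\xi_c$ be a point where $u_0'$ attains its minimum over $\mathbb R$. Put
$t_c=-1/(6u_0'(\xi_c))$ and $u_c=u_0(\xi_c)$, and let $f_L$ be the inverse of $u_0$
near $\xi_c$. Then $f_L'$ has a local maximum $-6t_c$ at $u_c$. We suppose that the
breaking is generic, $f_L'''(u_c)\neq0$, so that $f_L'''(u_c)<0$. With
\begin{equation}\label{theta}
\theta(v;u)=\frac1{2\sqrt{u-v}}\int_v^u\frac{f_L'(\nu)\,d\nu}{\sqrt{\nu-v}}
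=\int_0^1f_L'\big(v+r^2(u-v)\big)\,dr,
\end{equation}
the leading edge $x^-$ and two numbers $v<u$ are defined as functions of $t$ by
\cite{GT}
\begin{equation}\label{leading}
x^-=6tu+f_L(u),\qquad 6t+\theta(v;u)=0,\qquad \partial_v\theta(v;u)=0.
\end{equation}
Near $(u_c,u_c)$, the implicit function theorem turns the third equation into
$v-u_c\sim-\frac14(u-u_c)$, and the second becomes
$72(t-t_c)\sim-f_L'''(u_c)(u-u_c)^2$. So for $t$ slightly larger than $t_c$ there is
exactly one such solution with $v<u$, and $u,v\to u_c$ as $t\searrow t_c$. From now
on $u$ without arguments denotes this number.

\begin{theorem}\label{main}
Let $u_0$ satisfy Assumptions \ref{assumptions}, and let $f_L'''(u_c)\neq0$. There
is $T>t_c$ such that for every $t\in(t_c,T)$ and $X_0>0$ we have, as $\e\to0$,
uniformly for $|x-x^-|\le X_0\e^{2/3}$,
\begin{multline}\label{expansion}
u(x,t,\e)=u-\frac{4\e^{1/3}}{c^{1/3}}\,q(s)
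\cos\Big(\frac\Theta\e+\e^{1/3}\Theta_1\Big)\\
+\frac{x-x^-}{6t+f_L'(u)}
-\frac{4\e^{2/3}}{c^{2/3}(u-v)}\,q(s)^2\sin^2\frac\Theta\e+\bigO(\e).
\end{multline}
Here, writing $\theta^{(j)}=\partial_v^j\theta(v;u)$, $q=q(s)$ and
$p=q'^2-sq^2-q^4$,
\begin{align}
&c=-\sqrt{u-v}\,\theta^{(2)}>0,\qquad s=-\frac{x-x^-}{c^{1/3}\sqrt{u-v}\,\e^{2/3}},\\
&\Theta=2\sqrt{u-v}\,(x-x^-)+2\int_v^u(f_L'(\nu)+6t)\sqrt{\nu-v}\,d\nu,\\
&c^{1/3}\Theta_1=\Big(\frac{q'}q+p\Big)\frac{\theta^{(3)}}{6\theta^{(2)}}
-\frac{5p+q'/q}{4(u-v)}
+\frac{s^2}4\Big(\frac{\theta^{(3)}}{3\theta^{(2)}}-\frac3{2(u-v)}
+\frac{2c\sqrt{u-v}}{6t+f_L'(u)}\Big).\label{Theta1}
\end{align}
\end{theorem}

\begin{remark}
The main theorem of \cite{CG} is the case where $u_0$ is in addition negative, with
a single nondegenerate local minimum. We do not need these conditions.
\end{remark}

\begin{remark}
Three changes shorten the proof.
\begin{itemize}
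\item[(i)] We compare solutions of the Lax pair at $(x,t)$ with their values at the
foot of the Hopf characteristic through $(x,t)$. The $G$-function is then replaced
by an elementary exponent, and the branch point contributes nothing.
\item[(ii)] We use the Jost solutions only at a fixed distance from the spectrum.
The Liouville-Green approximation then suffices, and neither the top of the barrier
nor the end of the spectrum is ever met.
\item[(iii)] We recover $u(x,t,\e)$ as a contour integral around $v$. This gains one
order, so that first order perturbation theory gives the second order terms. No
expansion is differentiated in $x$.
\end{itemize}
\end{remark}

\begin{remark}
We keep from \cite{CG} the phase $\phi$, the lens and the parametrix near $v$. The
last goes back to \cite{BDJ,CK}. No result of \cite{CG} or \cite{CG1} is used.
Recovering a KdV solution without differentiation, from the product of the two
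components of a vector RH solution, is an idea we take from Egorova, Piorkowski and
Teschl \cite{EPT}. Weyl functions on a contour around the spectrum are the basis of
Kotani's construction of the KdV flow \cite{Kotani}. Exponential bounds on differences
of Weyl functions are familiar from inverse spectral theory \cite{Simon}.
\end{remark}

In Section \ref{section: Lax} we study the Schr\"odinger equation at time zero. In
Section \ref{section: RH} we assemble its solutions into a small norm RH problem, and
in Section \ref{section: final} we compute the residue. We quote three groups of
classical results: the basic properties of Jost solutions (Section \ref{Jost}), the
Liouville-Green error bound (Section \ref{LG}), and the RH problem for Painlev\'e II
(Section \ref{Pv}).

\section{Lax pair for KdV and asymptotics for its solutions at time zero}
\label{section: Lax}

\subsection{Jost solutions}\label{Jost}

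In this subsection $\e$ is fixed. The KdV flow preserves $H^n\cap L^2(x^4dx)$ for
$n\ge4$ \cite{Kato}. Hence $U=u(x,t,\e)$ is smooth and, by interpolation,
$(1+|x|)\partial_x^jU\in L^1(dx)$ for all $j$. The equations
\begin{equation}\label{Lax}
\e^2\psi_{xx}+U\psi=\lb\psi,\qquad \psi_t=U_x\psi-(2U+4\lb)\psi_x
\end{equation}
are compatible, and the Wronskian $W(\psi,\chi)=\e(\psi\chi_x-\psi_x\chi)$ of two
solutions is independent of $x$ and $t$. We call $(\psi,\e\psi_x)^T$ the Cauchy data
of $\psi$, and we put $m_\psi=\e\psi_x/\psi$. We abbreviate $m_{\psi_j}$ to $m_j$.

For $\lb\notin(-\infty,0]$, the system (\ref{Lax}) has the Jost solutions $\psi_L$
and $\psi_R$, which are analytic in $\lb$ and decay as $x\to-\infty$ and
$x\to+\infty$, respectively. As $\lb\to\infty$ in the slit plane they satisfy
\cite{DT,Marchenko}
\begin{equation}\label{large}
\psi_{L,R}=e^{\pm(\lb^{1/2}x-4\lb^{3/2}t)/\e}\big(1+\bigO(\lb^{-1/2})\big),\qquad
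m_{L,R}=\pm\lb^{1/2}\Big(1-\frac U{2\lb}\Big)+\bigO(\lb^{-1}).
\end{equation}

\subsection{Liouville-Green solutions}\label{LG}

In the rest of this section we consider $\e^2\psi''=Z\psi$, where $Z=\lb-u_0(z)$.
After shrinking $\mathcal S$, the functions $u_0,u_0',u_0''$ are
$\bigO((1+|z|)^{-3})$ there.

Let $\mu\neq0$ be a continuous branch of $\sqrt Z$ on a path, and let
$g={\rm const}\cdot\mu^{-1/2}\exp(\frac1\e\int^z\mu\,dz)$. The path is
\emph{progressive} for $\mu$ if $\Re(\mu\,dz)\ge0$ along it. In that case, let $\psi$
be the solution with the same Cauchy data as $g$ at the initial point (asymptotically
so, if this point is at infinity). By \cite[Ch.~6, Thm.~11.1]{Olver}, on the path
\[
|\psi/g-1|,\ |\e\mu^{-1}(\psi/g)'|\ \le\
\exp\Big(\e\int|\mu^{-1/2}(\mu^{-1/2})''\,dz|\Big)-1 .
\]
On all our paths $|Z|/(1+|\lb|)$ is bounded below and $\int(|u_0'|^2+|u_0''|)|dz|$ is
bounded above. Hence, uniformly as $\e\to0$,
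\begin{equation}\label{follows}
\psi=g\,(1+\bigO(\e)),\qquad m_\psi=\mu+\bigO\Big(\frac\e{1+|\lb|}\Big).
\end{equation}
We say that $\psi$ \emph{follows} $\mu$ where (\ref{follows}) holds.

If the path comes in from $+\infty$ along a horizontal line and $g$ decays there,
then $\psi$ is a multiple of $\psi_R$. Indeed, by Gronwall's inequality its Cauchy
data on that line and on $\mathbb R$ are comparable, so it decays on $\mathbb R$ too.

\medskip

Fix $\delta\in(0,1)$ so small that $f_L$ maps the disk $|\nu-u_c|\le30\delta$
analytically into $\mathcal S$, with $|\arg(-f_L')|\le\pi/24$ on the disk and
$f_L'''<0$ on its real diameter. Let $B$ be the image of $|\nu-u_c|\le3\delta$. With
$\omega=e^{2\pi i/3}$, $j=0,1,2$ (modulo $3$) and principal powers, put
\[
z_j=f_L(u_c-30\delta\omega^j),\quad \mu_j=-\omega^{-j}(\omega^{-j}Z)^{1/2},\quad
g_j=\omega^{-j}(\omega^{-j}Z)^{-1/4}e^{\frac1\e\int^z\mu_jdz}.
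\]
Let $\psi_j$ be the solution with the Cauchy data of $g_j$ at $z_j$. If
$|\lb-u_c|\le2\delta$, the integral starts at the turning point $f_L(\lb)$. For other
$\lb$ we only use $m_j$, which does not depend on the lower limit. The construction
is analytic in $\lb$ off the ray $u_c-\omega^j[30\delta,\infty)$. The next statement
is the classical connection argument at a simple turning point.

\begin{proposition}\label{three}
{\rm(i)} $\psi_j$ follows $\mu_j$ for $z\in B$, provided that
$|\arg(\omega^{-j}Z)|\le5\pi/6$ and $Z$ is bounded away from $0$.

{\rm(ii)} For $|\lb-u_c|\le2\delta$, the $\psi_j$ can be multiplied by factors
$1+\bigO(\e)$, analytic in $\lb$, so that $\psi_0+\psi_1+\psi_2=0$ and
$W(\psi_1,\psi_2)\neq0$.
\end{proposition}
\begin{proof}
(i) Go from $z_j$ to $z$ along the path on which $u_0$ describes a straight segment.
The direction of this segment is $\omega^j$, up to an angle of at most
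$\arcsin\frac1{10}<\frac\pi{24}$. So $\omega^{-j}Z$ equals its final value plus a
number whose argument is at most $\frac\pi{24}$ in modulus. It therefore stays in the
sector $|\arg|\le\frac{5\pi}6$ and away from $0$. The path is progressive, because
$|\arg(\mu_jdz)|\le\frac{5\pi}{12}+\frac\pi{24}+\frac\pi{24}=\frac\pi2$.

(ii) On the ray $\arg(\omega^{-j}Z)=\pi/3$ we have $\mu_{j+1}=-\mu_j$, so the
exponentials in $g_jg_{j+1}$ cancel. Using (i) at the point of this ray where
$|Z|=\delta$, we get
\[
W(\psi_j,\psi_{j+1})=-2\mu_jg_jg_{j+1}(1+\bigO(\e))=-2i(1+\bigO(\e)).
\]
Any three solutions satisfy $\sum_jW(\psi_{j+1},\psi_{j+2})\psi_j=0$. It suffices to
multiply $\psi_j$ by $\frac i2W(\psi_{j+1},\psi_{j+2})$.
\end{proof}
We adopt this normalization. Complex conjugation of $z$, $\lb$ and $\psi$ fixes
$\psi_0$ and exchanges $\psi_1$ and $\psi_2$.

\subsection{Comparison of the solutions}

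Let $(t,\xi)$ be real and close to $(t_c,\xi_c)$. Put
\[
w=u_0(\xi),\qquad k=(w-\lb)^{1/2},\quad\mbox{with $\Re k>0$ for
$\lb\notin[w,\infty)$},
\]
and suppose that $|w-u_c|<\delta/4$. In this subsection $\Im\lb\ge0$, and
$\mu=\sqrt Z$ is taken with $-\frac\pi2<\arg Z<\frac{3\pi}2$. Thus $\mu(\xi)=ik$.
Also $\mu_1=\mu$ if $\arg Z\ge0$, $\mu_2=-\mu$ if $\arg Z\ge\frac\pi2$, and
$\mu_0=-\mu$ if $\arg Z<\pi$.

We enclose the spectrum in the half-strip
\[
\Pi=\{\Re\lb<M,\ |\Im\lb|<\eta\},\qquad M=1+\sup_{\mathbb R}u_0,\quad 0<\eta\le\delta.
\]
The lines $\Re\lb=u_c\pm\delta$ cut it into three parts $\Pi_1,\Pi_2,\Pi_3$, see
Figure \ref{figure}. Outside $\Pi$ there are no real turning points and $\Re\mu>0$
on $\mathbb R$. For such $\lb$, $\psi_L$ follows $\mu$ and $\psi_R$ follows $-\mu$ on
the whole real line.

We need one more solution in $\Pi_3$. Since $u_0'\ge-1/(6t_c)$, with equality only at
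isolated points,
\begin{equation}\label{tangent}
u_0(y)<u_c+\frac{\xi_c-y}{6t_c},\qquad\mbox{for $y<\xi_c$}.
\end{equation}
Put $z_3=\xi_c-6t_c(\lb-u_c)-\delta'$. By (\ref{tangent}) and compactness, we can fix
$\delta'>0$ such that $Z>0$ on $[z_3,\xi_c+\delta']$ for all $\lb\in[u_c+\delta,M]$.
For $\lb\in\overline{\Pi_3}$, let $\psi_3$ have the Cauchy data of
$\mu^{-1/2}\exp(\frac1\e\int_{z_3}^z\mu\,dz)$ at $z_3$. If $\eta$ is small, the
segments from $z_3$ to the points of $[\Re z_3+\delta',\xi_c+\delta']$ are almost
horizontal, and $\mu$ is almost positive on them. So $\psi_3$ follows $\mu$ on this
interval.

\begin{figure}[t]
\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(130,29)(0,0)
\put(0,5){\line(1,0){120}}\put(0,25){\line(1,0){120}}
\put(30,5){\line(0,1){20}}\put(95,5){\line(0,1){20}}\put(120,5){\line(0,1){20}}
\qbezier(30,25)(42,21)(52,15)\qbezier(30,5)(42,9)(52,15)
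\qbezier(52,15)(65,23)(78,15)\qbezier(52,15)(65,7)(78,15)
\put(78,15){\line(1,0){17}}
\put(52,15){\circle*{1}}\put(78,15){\circle*{1}}
\put(52,15){\circle{6}}\put(78,15){\circle{6}}
\put(51,8.5){$v$}\put(77,8.5){$w$}
\put(50.5,19.5){$\mathcal V$}\put(76.5,19.5){$\mathcal U$}
\put(12,14){$\Pi_1$}\put(86,19.5){$\Pi_2$}\put(105,14){$\Pi_3$}
\put(24,0.5){$u_c-\delta$}\put(89,0.5){$u_c+\delta$}\put(118,0.5){$M$}
\end{picture}
\caption{The half-strip $\Pi$, with the lens and the disks of Section
\ref{section: RH}.}\label{figure}
\end{center}
\end{figure}

We attach a pair of solutions to each region:
\begin{equation}\label{pairs}
(\psi_L,\psi_R)\mbox{ to }\mathbb C\setminus\Pi,\quad
(\psi_1,\psi_2)\mbox{ to }\Pi_1,\quad
(\psi_1,\psi_0)\mbox{ to }\Pi_2,\quad
(\psi_3,\psi_0)\mbox{ to }\Pi_3.
\end{equation}

\begin{proposition}\label{compare}
For every sufficiently small $\eta$, the following holds if $(t,\xi)$ is close enough
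to $(t_c,\xi_c)$. Let $\lb$, with $\Im\lb\ge0$, lie on $\partial\Pi$ or on the common
side of $\Pi_2$ and $\Pi_3$. Let $(\psi,\chi)$ and $(\tilde\psi,\tilde\chi)$ be the
pairs on the two sides. Then at $z=\xi$ the solutions $\psi,\tilde\psi$ follow $\mu$,
the solutions $\chi,\tilde\chi$ follow $-\mu$, and uniformly in $\lb$,
\begin{equation}\label{close}
(m_{\tilde\psi}-m_\psi)\,e^{-8itk^3/\e}=\bigO(\e k^{-2}),\qquad
(m_{\tilde\chi}-m_\chi)\,e^{8itk^3/\e}=\bigO(\e k^{-2}).
\end{equation}
\end{proposition}
\begin{proof}
Two solutions of the Riccati equation $\e m'+m^2=Z$ satisfy
\[
(\tilde m-m)(\xi)=(\tilde m-m)(z)\exp\Big(-\frac1\e\int_z^\xi(m+\tilde m)\,dz\Big).
\]
Put $\Lambda(z)=\Re\big(\int_z^\xi\mu\,dz-4t\mu(\xi)^3\big)$. In view of
(\ref{follows}), it is enough to find points $z_\pm$ with
\[
\Lambda(z_+)\ge0\ge\Lambda(z_-),
\]
such that $\psi,\tilde\psi$ follow $\mu$ on the segment $[\xi,z_+]$ and
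$\chi,\tilde\chi$ follow $-\mu$ on the segment $[\xi,z_-]$.

\medskip

\emph{The case $\Re\lb\ge u_c-\delta$.} Take $z_-=z_0$ and $z_+=\xi_c-6t_c\ell$,
where $\ell=\max(\delta,\Re\lb-u_c)$. Both segments are real, and $Z\neq0$,
$\Im Z\ge0$ on them. We have already dealt with $\psi_L,\psi_R$ and $\psi_3$. For
$\psi_0$, the segment from $z_0$ to $\xi$ is itself progressive. The solution
$\psi_1$ occurs only if $\ell=\delta$. Then $[z_+,\xi]\subset B$, since
$|f_L'|\ge6t_c$ at real points, and Proposition \ref{three} applies.

By compactness it suffices to prove strict inequalities at $(t,\xi)=(t_c,\xi_c)$.
For real $\lb\in[u_c-\delta,M]$, the first term of $\Lambda(z_0)$ is negative and the
second is nonpositive. So $\Lambda(z_0)<0$ if $\eta$ is small. Next, $\Re\sqrt Z$
increases with $\Re Z$. Replacing $u_0$ by the right side of (\ref{tangent}) and
integrating, we find
\[
\Lambda(z_+)>-4t_c\,\Re(\lb-u_c-\ell)^{3/2}\ge0,
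\]
because $\lb-u_c-\ell$ lies in the closed second quadrant.

\medskip

\emph{The case $\lb=\lb_0+i\eta$ with $\lb_0\le u_c-\delta$.} Here
$\Re\mu(\xi)^3<0$, so we can take $z_+=\xi$. Let $z_-=y_1-ib\eta$, where
$y_1=f_L(u_c-\delta/2)$ and $b\in(0,7t_c]$ is chosen below. For small $\eta$ the
segment $[\xi,z_-]$ lies in $B$ and $\Re Z\le-\delta/4$ on it. So Proposition
\ref{three} applies to $\psi_1$ and $\psi_2$, and only $\psi_R$ remains to be checked.
With $\kappa=\sqrt{u_0-\lb_0}$, Taylor's formula in $\eta$ gives, uniformly in $\lb_0$,
\begin{align*}
\Lambda(z_-)&=-\eta\Big[b\kappa(y_1)+\int_\xi^{y_1}\frac{dy}{2\kappa}
-6t\kappa(\xi)\Big]+\bigO(\eta^2k)\\
&=-\eta\Big[(b-6t)\kappa(y_1)+\int_\xi^{y_1}\frac{1+6tu_0'}{2\kappa}\,dy\Big]
+\bigO(\eta^2k).
\end{align*}
The last integral is positive at $(t_c,\xi_c)$.

Fix a small angle $\alpha>0$. There is $K$, independent of $\eta$, such that
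$|\arg\mu-\frac\pi2|<\alpha$ in $\mathcal S$ for $\lb_0<-K$. For these $\lb_0$ take
$b=7t_c$. From any point of $[\xi,z_-]$, move in the direction $e^{-i\alpha}$ until
$\Re z$ is so large that $|u_0|<\eta$ from there on, and then continue horizontally.
Run backwards, this path is progressive for $-\mu$.

For $-K\le\lb_0\le u_c-\delta$, take a fixed $b<6t_c$ so close to $6t_c$ that the
bracket is still positive at $(t_c,\xi_c)$. For real $y$ and $0\le b'\le b$,
\[
\Im Z(y-ib'\eta)=\eta\,(1+b'u_0'(y))+\bigO(\eta^2)
\ge\eta\Big(1-\frac b{6t_c}\Big)+\bigO(\eta^2)>0.
\]
So the horizontal lines from $+\infty$ to $[\xi,z_-]$ are progressive for $-\mu$.

In both ranges $\psi_R$ follows $-\mu$ on $[\xi,z_-]$, and the bracket exceeds a
fixed positive multiple of $|k|$ for $(t,\xi)$ near $(t_c,\xi_c)$. Hence
$\Lambda(z_-)<0$ for small $\eta$.
\end{proof}

\section{Asymptotic analysis of the RH problem along a characteristic}
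\label{section: RH}

\subsection{The phase and the lens}

For $\lb\in\overline{\Pi_2}\setminus[w,\infty)$, define
\begin{equation}\label{phi}
\phi_0=\int_\lb^wf_L'(\nu)\sqrt{\nu-\lb}\,d\nu
=2k^3\int_0^1r^2f_L'(\lb+r^2k^2)\,dr,\qquad \phi=\phi_0+4tk^3.
\end{equation}
Then
\begin{equation}\label{phiprime}
\phi'(\lb)=-k\,(6t+\theta(\lb;w)).
\end{equation}
At $(t_c,\xi_c)$ we have $\phi'(u_c-\delta)>0$. We fix $\eta$, and then $T$, such that
for $t_c<t<T$ and $\xi$ near $f_L(u)$, Proposition \ref{compare} applies,
$v\in\Pi_2$, and $\Re\phi'>0$ on the left side of $\Pi_2$. From now on $t$ is fixed
and $|x-x^-|\le X_0\e^{2/3}$.

By (\ref{theta}), the function $6t+\theta(\,\cdot\,;u)$ has a negative second
derivative on $[u_c-\delta,u_c+\delta]$. By (\ref{leading}) it has a double zero at
$v$, so it is negative elsewhere on this interval. In particular $c>0$ and
$6t+f_L'(u)<0$. We can therefore choose $w=w(x)$ and $\xi=f_L(w)$ such that
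\begin{equation}\label{w}
x=\xi+6tw,\qquad w=u+\frac{x-x^-}{6t+f_L'(u)}+\bigO(\e^{4/3}).
\end{equation}
Thus $w$ is the Hopf solution and $\xi$ is the foot of its characteristic. From
(\ref{phi}) we get $\partial_x\phi=k$. Hence, for $\lb$ near $v$,
\begin{equation}\label{phix}
\phi(\lb;x)=\phi(\lb;x^-)+(x-x^-)\sqrt{u-\lb}
+\frac{(x-x^-)^2}{4(6t+f_L'(u))\sqrt{u-\lb}}+\bigO(\e^2).
\end{equation}
Define a real conformal map $\zeta$ near $v$ by
$\frac43\e\zeta^3=\phi(\lb;x^-)-\phi(v;x^-)$. By (\ref{phiprime}),
\begin{equation}\label{zeta}
\zeta=\frac{\lb-v}\gamma\big(1+\beta(\lb-v)+\dots\big),\qquad
\gamma=\frac{2\e^{1/3}}{c^{1/3}},\qquad
\beta=\frac{\theta^{(3)}}{12\theta^{(2)}}-\frac1{8(u-v)},
\end{equation}
and $\gamma\zeta$ is independent of $x$ and $\e$.

\medskip

For $x=x^-$, formula (\ref{phiprime}) gives $\Im\phi_+<0$ on $(u,u_c+\delta]$ and
$\phi'>0$ on $[u_c-\delta,u)\setminus\{v\}$. By the Cauchy-Riemann equations,
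$\Im\phi>0$ just above the latter set and along the upper half of the left side of
$\Pi_2$. So there is a curve in the upper half of $\Pi_2$, from the corner
$u_c-\delta+i\eta$ to $v$ and then to $u$, on which $\Im\phi>0$ except at $v$ and $u$.
We take it to satisfy $\arg\zeta\in\{\frac\pi6,\frac{5\pi}6\}$ near $v$ and
$\arg(\lb-u)=\frac{5\pi}6$ near $u$. This curve and its mirror image, oriented to the
right, are the lips of the lens.

Let $\mathcal U,\mathcal V\subset\Pi_2$ be small fixed disks around $u$ and $v$. For
$x\neq x^-$ we change the lips only inside $\mathcal U$, so that they end at $w$. By
continuity, the strict inequalities for $\Im\phi$ persist outside the disks.

\subsection{Construction of $S$ and outside parametrix}

Let $\sigma_1,\sigma_3$ be the usual Pauli matrices, and let
\begin{equation}
\Pinf=k^{-1/2}\begin{pmatrix}1&1\\ik&-ik\end{pmatrix}
=k^{-\sigma_3/2}\begin{pmatrix}1&1\\i&-i\end{pmatrix}.
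\end{equation}
Let $\Xi(\lb)$ be the matrix whose columns are the Cauchy data at $\xi$ of
$e^{3\pi i/4}\psi_1$ and $e^{-3\pi i/4}\psi_2$. It is analytic and invertible in
$\Pi_2$. Put
\[
C=\begin{pmatrix}1&i\\0&1\end{pmatrix}\mbox{ above the lens},\qquad
C=I\mbox{ in the lens},\qquad
C=\begin{pmatrix}1&0\\-i&1\end{pmatrix}\mbox{ below it}.
\]
With the pairs $(\psi,\chi)$ of (\ref{pairs}), we define for $\Im\lb>0$
\begin{equation}\label{Y}
Y=k^{-1/2}\begin{pmatrix}1&1\\m_\psi(\xi)&m_\chi(\xi)\end{pmatrix}
\mbox{ outside $\Pi_2$},\qquad
Y=\Xi\,C\,e^{-\frac i\e\phi_0\sigma_3}\mbox{ in $\Pi_2$}.
\end{equation}
For $\Im\lb<0$ we set $Y(\lb)=\overline{Y(\bar\lb)}\sigma_1$. The second formula in
(\ref{Y}) then holds in all of $\Pi_2$, and $\Pinf$ has the same symmetry as $Y$. By
(\ref{follows}), $Y$ has no poles for small $\e$.

By Proposition \ref{three}(ii), the second column of $\Xi C$ above the lens consists
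of the Cauchy data of $e^{\pi i/4}\psi_0$. At $z=\xi$ and for $\Im\lb>0$ we have
\[
e^{3\pi i/4}g_1=k^{-1/2}e^{i\phi_0/\e},\qquad
e^{\pi i/4}g_0=k^{-1/2}e^{-i\phi_0/\e},
\]
and $e^{-3\pi i/4}g_2=k^{-1/2}e^{-i\phi_0/\e}$ if also $\Re\lb\le w$. Therefore
(\ref{follows}) gives
\begin{equation}\label{match}
\Xi\,C\,e^{-\frac i\e\phi_0\sigma_3}=\Pinf(I+\bigO(\e)),\qquad
\lb\in\overline{\Pi_2},\quad\Im\lb\ge0,
\end{equation}
in two situations. In the first, $C=I$, $\Re\lb\le w$, and $\lb$ is bounded away from
$w$. In the second, $C$ has its value above the lens and $\lb$ is bounded away from
$(-\infty,w]$. Here we use the real segment from $z_0$ to $\xi$ as the path for
$\psi_0$.

\medskip

Let $\tau(\lb)$ be the row vector which maps the Cauchy data of a solution of
(\ref{Lax}) at $(\xi,0)$ to its value at $(x,t)$. Written as a first order system,
(\ref{Lax}) is polynomial of degree two in $\lb$. So $\tau$ is entire and of order at
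most two. We define the row vector
\begin{equation}
S(\lb)=\tau(\lb)\,Y(\lb)\,e^{-\frac{4i}\e tk^3\sigma_3}.
\end{equation}
Its jumps $S_+=S_-v_S$ do not involve $\tau$. There is no jump across $(-\infty,w)$.
On $(u_c+\delta,\infty)$ the functions $m$ in (\ref{Y}) are real, so
$v_S=i\sigma_1$. This is also the jump of $\Pinf$ on $(w,\infty)$. On the upper lip,
the lower lip and $(w,u_c+\delta)$, respectively,
\begin{equation}\label{vS}
v_S=\begin{pmatrix}1&ie^{2i\phi/\e}\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\ie^{-2i\phi/\e}&1\end{pmatrix},\qquad
\begin{pmatrix}e^{-2i\phi_+/\e}&i\\i&0\end{pmatrix}.
\end{equation}
Outside the disks, these are exponentially close to $I$, $I$ and $i\sigma_1$. Finally,
\begin{equation}\label{vS2}
v_S=I+\bigO(\e k^{-3})\qquad\mbox{on
$\partial\Pi_1\cup\partial\Pi_2\cup\partial\Pi_3$}.
\end{equation}
To prove this we may take $\Im\lb\ge0$. By (\ref{match}), on $\partial\Pi_2$ the
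second formula in (\ref{Y}) has the form of the first, times a diagonal matrix
$I+\bigO(\e)$. The pair is $(\psi_1,\psi_2)$ on the left side of $\Pi_2$, which
settles that side, and $(\psi_1,\psi_0)$ on the other sides. On all remaining edges,
(\ref{vS2}) follows from Proposition \ref{compare} and the identity
\[
\begin{pmatrix}1&1\\m_\psi&m_\chi\end{pmatrix}^{-1}
\begin{pmatrix}1&1\\m_{\tilde\psi}&m_{\tilde\chi}\end{pmatrix}
=I+\frac1{m_\psi-m_\chi}
\begin{pmatrix}m_{\tilde\psi}-m_\psi&m_{\tilde\chi}-m_\chi\\
m_\psi-m_{\tilde\psi}&m_\chi-m_{\tilde\chi}\end{pmatrix}.
\]

\subsection{Local parametrix near $u$ using the solutions at time zero}

By (\ref{phi}), $-\phi_0/k^3$ and $-\phi/k^3$ are analytic near $w$ and positive at
$w$. So $(-\phi_0)^{2/3}$ and $(-\phi)^{2/3}$ are local coordinates. For small
$\mathcal U$ there is thus a real conformal map $h$ on $\overline{\mathcal U}$ with
$h(w)=w$, $h'(w)>0$ and $\phi_0\circ h=\phi$. Set
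\begin{equation}
P_u(\lb)=E(\lb)\,\Xi(h(\lb))\,C(\lb)\,e^{-\frac i\e\phi(\lb)\sigma_3},\qquad
E(\lb)=\Pinf(\lb)\Pinf(h(\lb))^{-1}.
\end{equation}
The factor $E=\big(\frac{w-h(\lb)}{w-\lb}\big)^{\sigma_3/4}$ is analytic. Hence
$SP_u^{-1}=\tau\,\Xi\,(\Xi\circ h)^{-1}E^{-1}$ is analytic in $\mathcal U$. Formula
(\ref{match}) at the point $h(\lb)$, together with the symmetry, gives
$P_u=\Pinf(I+\bigO(\e))$ on $\partial\mathcal U$.

\subsection{Local parametrix near $v$ using Painlev\'e II}\label{Pv}

We recall the $\Psi$-function of the Hastings-McLeod solution \cite{FN,FIKN,CK}. For
$s$ in a complex neighborhood of $\mathbb R$, there is a matrix $\Psi(\zeta;s)$ of
determinant one, analytic in $s$, with the following properties.

\subsubsection*{RH problem for $\Psi$}
\begin{itemize}
\item[(a)] $\Psi$ is analytic in $\zeta$ off the rays
$\arg\zeta=\pm\frac\pi6,\pm\frac{5\pi}6$, oriented to the right, and it is bounded
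near $0$.
\item[(b)] $\Psi_+=\Psi_-\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$
on the upper rays, and
$\Psi_+=\Psi_-\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ on the
lower rays.
\item[(c)] As $\zeta\to\infty$, locally uniformly in $s$, the matrix
$N=\Psi e^{i(\frac43\zeta^3+s\zeta)\sigma_3}$ satisfies
\[
N=I+\frac1{2i\zeta}\begin{pmatrix}p&q\\-q&-p\end{pmatrix}+\bigO(\zeta^{-2}),\qquad
\partial_\zeta N=\bigO(\zeta^{-2}).
\]
\end{itemize}
It solves the equation
\[
\partial_\zeta\Psi=A\Psi,\qquad
A=\begin{pmatrix}-i(4\zeta^2+s+2q^2)&4\zeta q+2iq'\\
4\zeta q-2iq'&i(4\zeta^2+s+2q^2)\end{pmatrix}.
\]
Consequently $N\sigma_3N^{-1}=iA/(4\zeta^2+s)+\bigO(\zeta^{-4})$. Up to
$\bigO(\zeta^{-3})$, the entries of this relation are
\begin{equation}\label{products}
N_{11}N_{22}+N_{12}N_{21}=1+\frac{q^2}{2\zeta^2},\quad
N_{11}N_{12}=-\frac{iq}{2\zeta}+\frac{q'}{4\zeta^2},\quad
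N_{21}N_{22}=\frac{iq}{2\zeta}+\frac{q'}{4\zeta^2}.
\end{equation}

Let $\Omega=2\phi(v;x)/\e\in\mathbb R$, and define an analytic function
$\hat s(\lb)$ on $\overline{\mathcal V}$ by
$\phi(\lb;x)/\e=\frac12\Omega+\frac43\zeta^3+\hat s\zeta$. By (\ref{phix}),
$\hat s=(x-x^-)(\sqrt{u-\lb}-\sqrt{u-v})/(\e\zeta)+\bigO(\e^{2/3})$. With
(\ref{zeta}) and (\ref{phix}) we obtain
\begin{align}
&\hat s(v)=s+\bigO(\e^{2/3}),\qquad
\hat s'(v)=s\Big(\frac1{4(u-v)}-\beta\Big)+\bigO(\e^{2/3}),\label{shat}\\
&\Omega=\frac\Theta\e+\frac\gamma2\cdot\frac{c\sqrt{u-v}\,s^2}{2(6t+f_L'(u))}
+\bigO(\e),\label{Omega}
\end{align}
with $s$ as in Theorem \ref{main}. If $\mathcal V$ is small, depending on $X_0$, the
values of $\hat s$ stay in a compact set on which $\Psi$ exists. We set
\begin{equation}\label{Phi}
P_v=\Pinf\Phi,\qquad
\Phi=\begin{pmatrix}N_{22}&ie^{i\Omega}N_{21}\\-ie^{-i\Omega}N_{12}&N_{11}\end{pmatrix},
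\qquad N=N(\zeta(\lb);\hat s(\lb)).
\end{equation}
The matrix $\Phi$ is $N$ conjugated by
$\left(\begin{smallmatrix}0&ie^{i\Omega}\\1&0\end{smallmatrix}\right)$, so it has
exactly the first two jumps in (\ref{vS}). It is bounded near $v$. Hence $SP_v^{-1}$
is analytic in $\mathcal V$.

\subsection{Final transformation $S\mapsto R$}

Let $R=(R_1,R_2)$ be equal to $SP_u^{-1}$ in $\mathcal U$, to $SP_v^{-1}$ in
$\mathcal V$, and to $S(\Pinf)^{-1}$ elsewhere. We write $\mathbf e=(1,0)$ and
\begin{equation}\label{n}
n=k^{1/2}R\Pinf=(R_1+ikR_2,\ R_1-ikR_2),\qquad F=n_1n_2=R_1^2+k^2R_2^2.
\end{equation}
Let $\Sigma_R$ consist of the boundaries of the $\Pi_j$, the two circles (oriented
counterclockwise), and the parts of the lips and of $(w,u_c+\delta)$ outside the
disks. This contour is independent of $x$ and $\e$.

\subsubsection*{RH problem for $R$}
\begin{itemize}
\item[(a)] $R$ is analytic and bounded in $\mathbb C\setminus\Sigma_R$.
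\item[(b)] $R_+=R_-v_R$ on $\Sigma_R$, where $v_R=\Pinf\Phi^{-1}(\Pinf)^{-1}$ on
$\partial\mathcal V$, and
\begin{equation}\label{vR}
v_R=\Pinf\big(I+\bigO(\e k^{-3})\big)(\Pinf)^{-1}=I+\bigO(\e k^{-2})
\qquad\mbox{on $\Sigma_R\setminus\partial\mathcal V$}.
\end{equation}
\item[(c)] For fixed $\e$, $R=\mathbf e+\bigO(\lb^{-1})$ as $\lb\to\infty$. Moreover
\begin{equation}\label{uF}
u(x,t,\e)=w+2\lim_{\lb\to+\infty}\lb\,(F(\lb)-1).
\end{equation}
\end{itemize}
Only the behavior at infinity remains to be proved. Outside $\Pi$ and for
$\Im\lb>0$,
\[
n_1=\frac{\psi_L(x,t)}{\psi_L(\xi,0)}\,e^{4t(\lb-w)^{3/2}/\e},\qquad
n_2=\frac{\psi_R(x,t)}{\psi_R(\xi,0)}\,e^{-4t(\lb-w)^{3/2}/\e}.
\]
Since $x-\xi=6tw$, (\ref{large}) gives $n_j=1+\bigO(\lb^{-1/2})$. The Wronskian of
$\psi_L$ and $\psi_R$ is constant, so
\[
F=\frac{(m_L-m_R)(\xi,0)}{(m_L-m_R)(x,t)}
=1+\frac{u(x,t,\e)-w}{2\lb}+\bigO(\lb^{-3/2}).
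\]
This proves (\ref{uF}). It also gives
$n_1+n_2=1+F-(n_1-1)(n_2-1)=2+\bigO(\lb^{-1})$. Thus $\lb(R-\mathbf e)$ is bounded
outside $\Pi$. By (\ref{vR}), its boundary values from inside $\Pi_1$ are bounded too.
It has finite order of growth in the half-strip $\Pi_1$, so it is bounded there by the
Phragm\'en-Lindel\"of principle.

\section{Asymptotics for $R$ and the KdV solution}\label{section: final}

We have $v_R-I=\bigO(\e^{1/3})$ in $L^2(\Sigma_R)\cap L^\infty(\Sigma_R)$. Cauchy's
formula gives
\begin{equation}\label{Cauchy}
R(\lb)=\mathbf e+\frac1{2\pi i}\int_{\Sigma_R}
\frac{R_-(\nu)(v_R(\nu)-I)}{\nu-\lb}\,d\nu .
\end{equation}
The Cauchy operators on the fixed contour $\Sigma_R$ are bounded in $L^2$. Taking
boundary values, we get
$\|R_\pm-\mathbf e\|_2\le\bigO(\e^{1/3})(1+\|R_--\mathbf e\|_2)$, and therefore
\begin{equation}\label{L2}
\|R_\pm-\mathbf e\|_2=\bigO(\e^{1/3}).
\end{equation}

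\begin{proposition}\label{residue}
With $q$ and $q'$ evaluated at $\hat s(\lb)$,
\begin{equation}\label{ures}
u(x,t,\e)=w+\mathop{\rm Res}_{\lb=v}\left[-\frac q\zeta
\big(n_1^2e^{i\Omega}+n_2^2e^{-i\Omega}\big)+\frac{q^2-q'\sin\Omega}{\zeta^2}\right]
+\bigO(\e).
\end{equation}
\end{proposition}
\begin{proof}
The function $F$ is analytic off $\Sigma_R$ and equals $1+\bigO(\lb^{-1})$ at
infinity. On $\Sigma_R\setminus\partial\mathcal V$, (\ref{vR}) says that
$n_+=n_-(I+\bigO(\e k^{-3}))$, with the same branch of $k$ on both sides. Hence
\[
F_+-F_-=\bigO(\e|k|^{-3}|n_-|^2)=\bigO\big(\e|k|^{-3}+\e|R_--\mathbf e|^2\big),
\]
which is $\bigO(\e)$ in $L^1$. Cauchy's formula for $F$ in the exterior of
$\mathcal V$ now turns (\ref{uF}) into
\[
u(x,t,\e)=w+\frac1{\pi i}\oint_{\partial\mathcal V}F_-\,d\lb+\bigO(\e).
\]
On $\partial\mathcal V$ we have $n_-=n\Phi$, where $n$ is the value from inside. By
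(\ref{Phi}),
\[
F_-=n_1n_2(N_{11}N_{22}+N_{12}N_{21})+ie^{i\Omega}n_1^2N_{21}N_{22}
-ie^{-i\Omega}n_2^2N_{11}N_{12}.
\]
Insert (\ref{products}), and recall that $\zeta^{-1}=\bigO(\e^{1/3})$. The leading
term $n_1n_2$ is analytic in $\mathcal V$, so its integral vanishes. In the terms with
$\zeta^{-2}$, (\ref{L2}) allows us to replace $n$ by $(1,1)$ at a cost of $\bigO(\e)$.
What is left is (\ref{ures}).
\end{proof}

The first term in (\ref{ures}) has a simple pole and already carries a factor
$\gamma=\bigO(\e^{1/3})$. So we only need $n(v)$, and only to first order. On
$\partial\mathcal V$, condition (c) for $\Psi$ gives
\[
\mathbf e\,(v_R-I)=\frac1{2\zeta}\Big(q\cos\Omega,\ -\frac{p+q\sin\Omega}k\Big)
+\bigO(\e^{2/3}).
\]
By (\ref{L2}) and (\ref{vR}), we may replace $R_-$ by $\mathbf e$ and $\Sigma_R$ by
$\partial\mathcal V$ in (\ref{Cauchy}) at $\lb=v$, with an error $\bigO(\e^{2/3})$.
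From here on, functions of $s$ are evaluated at $\hat s(v)$, and
$D=\hat s'(v)\frac d{ds}$ acts on $p,q,q'$. Using (\ref{zeta}) and
$k(v)^2=u-v+\bigO(\e^{2/3})$, we obtain, up to $\bigO(\e^{2/3})$,
\[
R_1(v)=1+\frac\gamma2(D-\beta)q\cos\Omega,\qquad
(kR_2)(v)=-\frac\gamma2\Big(D-\beta+\frac1{2(u-v)}\Big)(p+q\sin\Omega).
\]
By (\ref{n}), at $\lb=v$ and to the same accuracy,
\[
\tfrac12\big(n_1^2e^{i\Omega}+n_2^2e^{-i\Omega}\big)
=\cos\Omega+\gamma(D-\beta)(q+p\sin\Omega)
+\gamma\,\frac{(p+q\sin\Omega)\sin\Omega}{2(u-v)}.
\]
The residue in (\ref{ures}) is $-2\gamma q$ times this quantity, plus
$\gamma^2(D-2\beta)(q^2-q'\sin\Omega)$. The terms without $\Omega$ cancel, since
$(D-2\beta)q^2=2q(D-\beta)q$. By (\ref{PII}) we have $p'=-q^2$ and $2qp'+q''=sq$.
Using (\ref{shat}), which also allows us to replace $\hat s(v)$ by $s$, we arrive at
\begin{equation}\label{almost}
u(x,t,\e)=w-2\gamma q\cos\Omega+\gamma^2qH\sin\Omega
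-\frac{\gamma^2q^2}{u-v}\sin^2\Omega+\bigO(\e),
\end{equation}
where
\[
H=2\beta\Big(\frac{q'}q+p\Big)-\frac p{u-v}+s^2\Big(\beta-\frac1{4(u-v)}\Big).
\]
The second and third terms in (\ref{almost}) add up to
$-2\gamma q\cos(\Omega+\frac\gamma2H)+\bigO(\e)$. With $\beta$ as in (\ref{zeta}), the
right side of (\ref{Theta1}) is $H+\frac{c\sqrt{u-v}\,s^2}{2(6t+f_L'(u))}$. So
(\ref{Omega}) gives
\[
\Omega+\frac\gamma2H=\frac\Theta\e+\e^{1/3}\Theta_1+\bigO(\e),\qquad
\sin^2\Omega=\sin^2\frac\Theta\e+\bigO(\e^{1/3}).
\]
Substituting $\gamma=2(\e/c)^{1/3}$ and (\ref{w}) into (\ref{almost}) yields
(\ref{expansion}). This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}
\small
\bibitem{BDJ} J. Baik, P. Deift, and K. Johansson, On the distribution of the length
of the longest increasing subsequence of random permutations, {\em J. Amer. Math.
Soc.} {\bf 12} (1999), 1119--1178.
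\bibitem{CG1} T. Claeys and T. Grava, Universality of the break-up profile for the KdV
equation in the small dispersion limit using the Riemann-Hilbert approach, {\em Comm.
Math. Phys.} {\bf 286} (2009), 979--1009.
\bibitem{CG} T. Claeys and T. Grava, Painlev\'e II asymptotics near the leading edge
of the oscillatory zone for the Korteweg-de Vries equation in the small dispersion
limit, {\em Comm. Pure Appl. Math.} {\bf 63} (2010), 203--232; arXiv:0812.4142.
\bibitem{CG2} T. Claeys and T. Grava, Solitonic asymptotics for the Korteweg-de Vries
equation in the small dispersion limit, {\em SIAM J. Math. Anal.} {\bf 42} (2010),
2132--2154.
\bibitem{CK} T. Claeys and A.B.J. Kuijlaars, Universality of the double scaling limit
in random matrix models, {\em Comm. Pure Appl. Math.} {\bf 59} (2006), 1573--1603.
\bibitem{DT} P. Deift and E. Trubowitz, Inverse scattering on the line, {\em Comm.
Pure Appl. Math.} {\bf 32} (1979), 121--251.
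\bibitem{DVZ} P. Deift, S. Venakides, and X. Zhou, New results in small dispersion KdV
by an extension of the steepest descent method for Riemann-Hilbert problems,
{\em Internat. Math. Res. Notices} (1997), no.~6, 285--299.
\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory
Riemann-Hilbert problems. Asymptotics for the MKdV equation, {\em Ann. of Math.}
{\bf 137} (1993), 295--368.
\bibitem{EPT} I. Egorova, M. Piorkowski, and G. Teschl, Asymptotics of KdV shock waves
via the Riemann-Hilbert approach, arXiv:1907.09792.
\bibitem{FN} H. Flaschka and A.C. Newell, Monodromy- and spectrum-preserving
deformations I, {\em Comm. Math. Phys.} {\bf 76} (1980), 65--116.
\bibitem{FIKN} A.S. Fokas, A.R. Its, A.A. Kapaev, and V.Yu. Novokshenov,
{\em Painlev\'e Transcendents: The Riemann-Hilbert Approach}, Amer. Math. Soc., 2006.
\bibitem{GK1} T. Grava and C. Klein, Numerical study of a multiscale expansion of the
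Korteweg de Vries equation and Painlev\'e-II equation, arXiv:0708.0638.
\bibitem{GK2} T. Grava and C. Klein, Numerical study of the small dispersion limit of
the Korteweg-de Vries equation and asymptotic solutions, arXiv:1202.0962.
\bibitem{GT} T. Grava and F.-R. Tian, The generation, propagation, and extinction of
multiphases in the KdV zero-dispersion limit, {\em Comm. Pure Appl. Math.} {\bf 55}
(2002), 1569--1639.
\bibitem{HM} S.P. Hastings and J.B. McLeod, A boundary value problem associated with
the second Painlev\'e transcendent and the Korteweg-de Vries equation, {\em Arch.
Rational Mech. Anal.} {\bf 73} (1980), 31--51.
\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries
equation, {\em Adv. Math. Suppl. Stud.} {\bf 8} (1983), 93--128.
\bibitem{Kotani} S. Kotani, Construction of KdV flow, arXiv:2107.05428.
\bibitem{LL} P.D. Lax and C.D. Levermore, The small dispersion limit of the
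Korteweg-de Vries equation I, II, III, {\em Comm. Pure Appl. Math.} {\bf 36} (1983).
\bibitem{Marchenko} V.A. Marchenko, {\em Sturm-Liouville Operators and Applications},
Birkh\"auser, 1986.
\bibitem{Olver} F.W.J. Olver, {\em Asymptotics and Special Functions}, Academic Press,
1974.
\bibitem{Ramond} T. Ramond, Semiclassical study of quantum scattering on the line,
{\em Comm. Math. Phys.} {\bf 177} (1996), 221--254.
\bibitem{Simon} B. Simon, A new approach to inverse spectral theory, I. Fundamental
formalism, {\em Ann. of Math.} {\bf 150} (1999), 1029--1057.
\end{thebibliography}

\end{document}
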